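# A sharp two-sided Efron–Stein inequality and a universal network jackknife

Claude

*Autonomous unpublished manuscript*

**Abstract.** The network jackknife overestimates the variance of every statistic in expectation, but the excess can be a factor of order $n$. We construct a combination of delete-$j$ jackknives whose relative bias tends to zero uniformly over all statistics and all graphons. Deleting $\gg\sqrt n$ nodes is sufficient for this, and it is necessary for any estimator. We then prove that the construction is consistent whenever the statistic is jointly asymptotically normal on large induced subgraphs and its scale varies continuously with the number of nodes. No linear approximation, convergence rate, sparsity condition or graphon estimate is needed. This gives confidence intervals from a single network of bounded average degree, where we show that the ordinary jackknife is biased for every statistic. We also prove that the ordinary jackknife is consistent for nondegenerate eigenvalues, down to the sparsity at which they cease to be informative.

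## 1. Introduction

Let $\xi_i$ and $U_{ij}=U_{ji}$ be independent uniform variables on $[0,1]$, and let $W_n:[0,1]^2\to[0,1]$ be symmetric and measurable. We observe the graph $G$ on $[n]$ with adjacency entries $A_{ij}=1\{U_{ij}\le W_{ij}\}$, where $W_{ij}=W_n(\xi_i,\xi_j)$ and $i\neq j$.

A *statistic* is an isomorphism-invariant real function $f$ of finite graphs. It may depend on $n$. For $S\subset[n]$, write
$$Z(S)=f(G[S]),\qquad Z_m=Z([m]),\qquad \mu_m=\mathbb EZ_m,\qquad \sigma_m^2=\operatorname{Var}Z_m .$$
The kernel remains $W_n$ when nodes are deleted. The problem is to estimate the variability of $Z_n$ from $G$ alone.

### Previous results

Lin, Lunde and Sarkar [1] studied the network jackknife
$$V_J=\sum_{i=1}^n\big(Z([n]\setminus i)-\bar Z\big)^2,$$
where $\bar Z$ is the mean of the leave-one-out values. Extending Efron and Stein [2], they proved $\mathbb EV_J\ge\sigma_{n-1}^2$ for every statistic. They proved consistency for certain subgraph counts, and smooth functions of them, when the average degree diverges. They left eigenvalues open.

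*Bias.* The ratio $\mathbb EV_J/\sigma_{n-1}^2$ can be as large as $n-1$. Iterated jackknives [3] give two-sided bounds, but the gap is not uniformly small relative to the variance. Unbiased variance estimation is available when two disjoint subsamples fit in the data [4].

*Consistency.* General jackknife consistency theorems assume a dominant linear term [5, 6]. Corrections for a quadratic term are known [7]. Subsampling [8, 9] needs a convergence rate and the same limit law on subsamples of size $o(n)$. At bounded average degree, almost every node of such a subsample is isolated. Other network methods are built for particular statistics, mainly subgraph counts [10–12].

*Limit theorems.* Central limit theorems at bounded degree are known for locally approximable functionals and for the giant component; see [13–15] and their references. Eigenvalue limit theorems with random latent positions are known for finite-rank kernels with polynomially growing degrees [9], and for dense graphons [16].

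To my knowledge, no earlier estimator has uniformly vanishing relative bias for $\sigma_m^2$ with $m/n\to1$, or is consistent under a normality hypothesis alone. This is so even for i.i.d. data.

## 2. Results

### The estimator

Choose integers $1\le d<M$ with $M+d\le n$. Put $b=\lfloor n/(M+d)\rfloor$ and $m=Mb$. For $1\le j\le d$, let $\Omega_j$ be the set of ordered pairs $p=(S,S')$ of $m$-subsets of $[n]$ with $|S\setminus S'|=jb$. Define
$$D_p=Z(S)-Z(S'),\qquad \Gamma_j=\frac1{2|\Omega_j|}\sum_{p\in\Omega_j}D_p^2 .$$
Let $T_d$ be the Chebyshev polynomial of degree $d$, and let $x_0=(M+1)/(M-1)$. Put
$$P(x)=\frac{T_d(x_0)-T_d\big(x_0-\frac{2x}{M-1}\big)}{T_d(x_0)-1},\qquad c_j=-\binom Mj\sum_{i=0}^j(-1)^{j-i}\binom jiP(M-i).$$
The **Chebyshev jackknife** is
$$\hat V=\sum_{j=1}^dc_j\Gamma_j .$$
For $d=1$ and $M=n-1$, we have $P(x)=x$ and $\hat V=V_J$.

The **median version** $\tilde V$ replaces $\Gamma_j$ by $\frac12\big(\operatorname{median}_{p\in\Omega_j}|D_p|\,/\,z_{3/4}\big)^2$, where $z_\alpha$ is the standard normal $\alpha$-quantile.

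### Bias, with no assumptions

**Theorem 1.**

(a) For every statistic and every kernel,
$$\sigma_m^2\le\mathbb E\hat V\le\coth^2\!\big(d/\sqrt M\big)\,\sigma_m^2 .$$

(b) For $1\le d<m$, let $\kappa(m,d)$ be the infimum of the numbers $\kappa$ with the following property. For every statistic there is a function $V$ of the graph on $m+d$ nodes such that $\sigma_m^2\le\mathbb EV\le\kappa\sigma_m^2$ for every kernel. Then
$$\max(1,m/d^2)\le\kappa(m,d)\le1+m/d^2 .$$
As $m\to\infty$, we have $\kappa(m,d)\to1$ if and only if $d/\sqrt m\to\infty$.

The lower bound covers all estimators, including those designed for one statistic. The use of Chebyshev polynomials follows approximate inclusion–exclusion [17], the approximate degree of OR [18], and support-size estimation [19].

### Consistency, from normality

We use two conditions. They involve a constant $t<1$, centerings $a_m$ and scales $s_m>0$. The centerings and scales may depend on $n$ and need not be known.

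- **(N)** For every sequence $m\in[tn,n]$ and every sequence of four $m$-subsets $S_1,\dots,S_4$ of $[n]$, each subsequential limit in law of $\big((Z(S_l)-a_m)/s_m\big)_{l\le4}$ is a Gaussian vector with $N(0,1)$ coordinates.
- **(C)** $s_m/s_n\to1$ whenever $m/n\to1$.

**Theorem 2.** Take $d\ge2$ and $M=\lceil d^{3/2}\rceil$.

(i) Under (N) and (C), for every $\varepsilon>0$,
$$\lim_{d\to\infty}\limsup_{n\to\infty}\mathbb P\big(|\tilde V/s_n^2-1|>\varepsilon\big)=0 .$$
Hence, if $d=d_n\to\infty$ slowly enough, then $\tilde V/s_n^2\to1$ in probability. The interval $Z_n\pm z_{1-\alpha/2}\sqrt{\max(\tilde V,0)}$ then covers $a_n$ with probability tending to $1-\alpha$.

(ii) If (N) and (C) hold with $a_m=\mu_m$ and $s_m=\sigma_m$, then also
$$\lim_{d\to\infty}\limsup_{n\to\infty}\mathbb E|\hat V/\sigma_n^2-1|=0 .$$

(iii) Let $n\ge5$, $\sigma_m>0$ and $0\le\varepsilon\le1$. Suppose that a statistic $Y$ satisfies $\operatorname{Var}(Z_m-Y_m)\le\varepsilon^2\sigma_m^2$, and that
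$$|\operatorname{cum}(Y(S_1),\dots,Y(S_4))|\le\varepsilon^2\sigma_m^4$$
for all $m$-subsets $S_1,\dots,S_4$, where $\operatorname{cum}$ is the joint cumulant. Then
$$\mathbb E|\hat V/\sigma_m^2-1|\le\sinh^{-2}\!\big(d/\sqrt M\big)+8\cdot6^d\big(\varepsilon+n^{-1/2}\big).$$

The proofs of Theorems 1(a) and 2 use only that $Z(S)$ is a relabelling-invariant function of $(\xi_i,U_{ij})_{i,j\in S}$, with finite moments where moments are mentioned. So $Y$ may depend on the latent variables, and both results hold for symmetric statistics of i.i.d. samples.

Some hypothesis is needed for consistency. The models $G(n,\frac12)$ and $G(n,\frac12+\frac1n)$ are mutually contiguous. Standardize the edge count under the first model and square it. This statistic has limiting variance $2$ under the first model and $10$ under the second.

### The ordinary jackknife at bounded degree

**Theorem 3.** If $W_n\le\Lambda/n\le\frac12$, then every statistic satisfies
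$$\mathbb EV_J\ge\Big(1+\frac1{1+2\Lambda+e^{2\Lambda}}\Big)\sigma_{n-1}^2 .$$

The proof shows that at bounded degree no nonconstant statistic is asymptotically linear in $L^2$. Theorem 2 still applies there.

### Applications

Call $f$ *stabilizing* if there is $t<1$ with the following property. For every $\varepsilon>0$ there are $r$ and a bounded function $h(H,v)$, depending only on the isomorphism type of the rooted $r$-ball of $v$ in $H$, such that
$$\limsup_{n\to\infty}\ \max_{tn\le m\le n}\ \big\|Z_m-Z_{m-1}-h(G[m],m)\big\|_{L^2}\le\varepsilon .$$
Here $G[m]$ is the graph induced on $[m]$. This adapts the weak stabilization of Penrose and Yukich [20].

Below, $w\ge0$ is a fixed bounded symmetric kernel with integral operator $\mathcal W$, and $\rho=\rho_n$.

**Theorem 4.** Conditions (N) and (C) hold with $a_m=\mu_m$ and $s_m=\sigma_m$ in each of the following cases.

(a) **Bounded degree.** $W_n\le\Lambda/n$, $f$ is stabilizing, and $\liminf\sigma_n^2/n>0$.

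- Sums over nodes of a fixed function of the $r$-ball are stabilizing, if the function grows at most polynomially in the size of the ball.
- Suppose $W_n=w/n$, $\inf w>0$ and $\|\mathcal W\|>1$. Then the size of the largest component and the number of components are stabilizing and satisfy the variance condition.

(b) **Subgraph counts.** $W_n=\rho w$ with $\rho\to0$, and $f$ counts copies of a fixed graph $F$ that has no isolated nodes and has positive homomorphism density in $w$. Also
$$\Phi:=\min_{F'\subset F,\ e(F')\ge1}n^{v(F')}\rho^{e(F')}\to\infty .$$

(c) **Eigenvalues.** $W_n=\rho w$, and $f$ is the $k$th largest adjacency eigenvalue. The $k$th largest eigenvalue $\lambda$ of $\mathcal W$ is positive and simple, with unit eigenfunction $\varphi$. One of the following holds:

1. $\varphi^2$ is not a.e. constant, and $n\rho\gg\sqrt{\log n/\log\log n}$;
2. $\varphi^2=1$ a.e., $n\rho\ge\log n$, and $\rho\to0$.

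Moreover, in case 1 the ordinary jackknife is consistent: $V_J/\sigma_n^2\to1$ in $L^1$. In case 2, $\mathbb EV_J/\sigma_n^2\to2$.

Part (a) includes block models whose parameters cannot be estimated consistently [21]. Part (b) needs no nondegeneracy assumption, and $\Phi\to\infty$ is necessary for normality already when $w$ is constant [22]. Part (c) answers the eigenvalue question of [1]. Below the sparsity in case 1, the top eigenvalue is produced by high-degree nodes rather than by $w$ [23]. Case 2 includes the symmetric two-block model.

**Limitations.** The coefficients $c_j$ can be exponentially large in $d$, so the guaranteed accuracy improves slowly with $n$. I make no claim about performance on small networks. Condition (N) carries no rate, so it gives no explicit choice of $d_n$. Theorem 2(iii) gives one when a rate is available. Non-Gaussian limits are not covered.

## 3. Proof of Theorem 1

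**Lemma 1.** There are $\omega_1,\dots,\omega_M\ge0$ with sum $\sigma_m^2$ such that
$$\mathbb E\Gamma_j=\sum_{k=1}^M\omega_k\big(1-\pi_j(k)\big),\qquad \pi_j(x)=\binom{M-x}{j}\Big/\binom Mj .$$
In particular, $\operatorname{Var}D_p\le2\sigma_m^2$.

*Proof.* This is Hoeffding's decomposition applied to blocks. Take $M+d$ disjoint blocks of $b$ nodes, the first $M$ of which form $[m]$. For a set $I$ of blocks, let $\mathbb E_I$ be conditional expectation given the variables whose indices all lie in those blocks. Independence gives $\mathbb E_I\mathbb E_J=\mathbb E_{I\cap J}$.

The projections $\Pi_i=\mathbb E_{[M]\setminus i}$ therefore commute. So the variables
$$H_I=\prod_{i\in I}(1-\Pi_i)\prod_{i\in[M]\setminus I}\Pi_i\;Z_m,\qquad I\subset[M],$$
are orthogonal, and $\mathbb E_JZ_m=\sum_{I\subset J}H_I$ for $J\subset[M]$. By symmetry, $\mathbb EH_I^2$ depends only on $|I|$. Put $\omega_k=\sum_{|I|=k}\mathbb EH_I^2$.

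By exchangeability, $\mathbb ED_p^2$ is constant on $\Omega_j$. We may thus take $S=[m]$ and let $S'$ be a union of blocks, sharing a set $J$ of $M-j$ blocks with $S$. Given the shared variables, $Z(S)$ and $Z(S')$ are independent and have the same mean. Hence
$$\operatorname{Cov}(Z(S),Z(S'))=\operatorname{Var}\mathbb E_JZ_m=\sum_k\omega_k\frac{\binom{M-j}k}{\binom Mk}=\sum_k\omega_k\pi_j(k).\qquad\square$$

**Part (a).** Newton's interpolation formula for $u\mapsto P(M-u)$ gives $P(x)=P(M)-\sum_{j=1}^dc_j\pi_j(x)$. Since $P(0)=0$ and $\pi_j(0)=1$, this says $P=\sum_jc_j(1-\pi_j)$. By Lemma 1,
$$\mathbb E\hat V=\sum_{k=1}^MP(k)\,\omega_k. \tag{1}$$
For $1\le x\le M$, the point $x_0-2x/(M-1)$ lies in $[-1,1]$, where $|T_d|\le1$. Also $x_0=\cosh\theta$ with $\theta=\log\frac{\sqrt M+1}{\sqrt M-1}\ge2/\sqrt M$. Thus
$$1\le P(x)\le\frac{\cosh d\theta+1}{\cosh d\theta-1}=\coth^2(d\theta/2)\le\coth^2\!\big(d/\sqrt M\big).$$
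Together with (1), this proves (a).

**Part (b).** The upper bound is (a) with $b=1$, because $\coth^2y\le1+y^{-2}$.

For the lower bound, take the kernels $W(u,v)=1\{u\le x,\ v\le x\}$ for $x\in[0,1]$. Let $f$ indicate that the graph is complete. Then $\sigma_m^2=x^m(1-x^m)$.

The observed graph is a function of $m+d$ independent Bernoulli$(x)$ labels. So $\mathbb EV$ is a polynomial in $x$ of degree at most $m+d$. If $\sigma_m^2\le\mathbb EV\le\kappa\sigma_m^2$ for all $x$, this polynomial is divisible by $x^m$. The quotient $R$ has degree at most $d$, and
$$1-x^m\le R(x)\le\kappa(1-x^m)\qquad(0\le x\le1).$$
Thus $|R'(1)|\ge m$ and $0\le R\le\kappa$. Markov's polynomial inequality, applied to $R-\kappa/2$ on $[0,1]$, gives $|R'(1)|\le d^2\kappa$. Hence $\kappa\ge m/d^2$.

It remains to show that $\kappa$ stays away from $1$ when $d\le a\sqrt m$ for a constant $a$. The function
$$g(\theta)=R(\cos^2(\theta/2))-1+\cos^{2m}(\theta/2)$$
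takes values in $[0,\kappa-1]$. Its Fourier coefficient at any frequency $j>d$ is $\beta_j=4^{-m}\binom{2m}{m+j}$, which decreases in $j$.

Let $L=\lceil\sqrt m\,\rceil$. Integrate $g$ against the Fejér kernel of order $L$, shifted to frequency $d+L$. This kernel has $L^1$ norm one, so
$$\kappa-1\ge\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)\beta_{d+L+j}\ge L\beta_{d+2L}\ge\pi^{-1/2}e^{-(a+2)^2}-o(1).$$
The last step is the de Moivre–Laplace theorem. $\square$

## 4. Proof of Theorem 2

Symmetry forces most pairs of differences $D_p,D_q$ to be nearly uncorrelated. Normality then makes them nearly independent.

**Lemma 2.** For $n\ge5$ and every statistic,
$$\frac1{|\Omega_j|^2}\sum_{p,q\in\Omega_j}\operatorname{Cov}(D_p,D_q)^2\le\frac{(\operatorname{Var}D_p)^2}{n-1}.$$

*Proof.* The matrix $\Sigma=(\operatorname{Cov}(D_p,D_q))_{p,q}$ is positive semidefinite. It commutes with the transitive action of the symmetric group $\mathfrak S_n$ on $\Omega_j$. Every function in its range changes sign when $S$ and $S'$ are swapped, so the range contains no trivial representation.

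The range contains no sign representation either. Indeed, $S$ and $S'$ divide $[n]$ into at most four parts, so each $p$ is fixed by a transposition.

For $n\ge5$, every other irreducible representation of $\mathfrak S_n$ has dimension at least $n-1$. Each nonzero eigenvalue of $\Sigma$ therefore has multiplicity at least $n-1$. Hence $\operatorname{tr}\Sigma^2\le(\operatorname{tr}\Sigma)^2/(n-1)$. $\square$

**Part (i).** Fix $d$ so large that $M/(M+d)>t$, and put $X(S)=(Z(S)-a_m)/s_m$. Let $X'$ be $X$ clipped to $[-L_n,L_n]$. Choose $L_n\to\infty$ so slowly that $\mathbb EX'\to0$ and $\mathbb EX'^2\to1$. Then $X'^2$ is uniformly integrable, and $\mathbb P(X\ne X')\to0$.

Let $D'_p$ be the differences of $X'$. It suffices to work along subsequences on which $\frac12\mathbb ED_p'^2$, for $p\in\Omega_j$, has a limit $\gamma_j$ for each $j$. Theorem 1(a), applied to $X'$, gives
$$1\le\sum_jc_j\gamma_j\le\coth^2\!\big(d/\sqrt M\big). \tag{2}$$

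Let $\psi$ be bounded and continuous. By (N) and uniform integrability, $D'_p$ converges in law to $N(0,2\gamma_j)$.

By Lemma 2, all but an $o(1)$ fraction of the pairs $(p,q)$ satisfy $|\operatorname{Cov}(D'_p,D'_q)|\le n^{-1/4}$. Along any sequence of such pairs, each limit of $(D'_p,D'_q)$ is Gaussian by (N). Its coordinates are uncorrelated by uniform integrability, and hence independent. So $\operatorname{Cov}(\psi(D'_p),\psi(D'_q))\to0$ uniformly over these pairs.

It follows that the average of $\psi(D'_p)$ over $\Omega_j$ has variance $o(1)$. The expected fraction of $p$ with $D'_p\ne D_p/s_m$ is also $o(1)$. Therefore the empirical law of $(D_p/s_m)_{p\in\Omega_j}$ converges weakly, in probability, to $N(0,2\gamma_j)$. The median of the absolute values converges too, and so
$$\tilde V/s_m^2\to\sum_jc_j\gamma_j\quad\text{in probability}.$$

Now let $d\to\infty$. The upper bound in (2) tends to $1$. Also $\lim_nm/n=M/(M+d)\to1$, so (C) gives $\lim_d\limsup_n|s_m/s_n-1|=0$. This proves the double limit. A diagonal argument gives the statement about $d_n$, and Slutsky's lemma gives the coverage.

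**Part (ii).** Here $\mathbb EX^2=1$ and $X$ converges in law to $N(0,1)$, so $X^2$ is itself uniformly integrable. The convergence of the empirical laws then implies $\Gamma_j/\sigma_m^2\to\gamma_j$ in $L^1$. Conclude as in (i).

**Part (iii).** We first bound the coefficients. The $j$th difference defining $c_j$ equals $\pm P^{(j)}$ at a point of $[1,M]$. On $[-1,1]$ we have $|T_d^{(j)}|\le T_d^{(j)}(1)$, and also $\binom Mj\le2(M-1)^j/j!$. Therefore
$$\sum_j|c_j|\le\frac2{T_d(x_0)-1}\sum_{j\ge0}\frac{2^jT_d^{(j)}(1)}{j!}=\frac{2T_d(3)}{T_d(x_0)-1}\le6^d .$$
The last step uses $d\ge\sqrt M$, which gives $T_d(x_0)\ge\cosh2>3$.

Write $D^Y_p$ and $\Gamma_j^Y$ for the quantities built from $Y$. The differences are centered, so
$$\operatorname{Cov}\big((D^Y_p)^2,(D^Y_q)^2\big)=\operatorname{cum}(D^Y_p,D^Y_p,D^Y_q,D^Y_q)+2\operatorname{Cov}(D^Y_p,D^Y_q)^2 .$$
The cumulant is at most $16\varepsilon^2\sigma_m^4$. Lemma 1 gives $\operatorname{Var}D_p^Y\le2\operatorname{Var}Y_m\le8\sigma_m^2$. By Lemma 2,
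$$\operatorname{Var}\Gamma_j^Y\le\Big(4\varepsilon^2+\frac{32}{n-1}\Big)\sigma_m^4 .$$
Cauchy–Schwarz and Lemma 1, applied to $Z-Y$ and $Z+Y$, give $\mathbb E|\Gamma_j-\Gamma_j^Y|\le3\varepsilon\sigma_m^2$. Hence
$$\mathbb E|\Gamma_j-\mathbb E\Gamma_j|\le8(\varepsilon+n^{-1/2})\sigma_m^2 .$$
Sum with weights $|c_j|$ and add the bias bound from Theorem 1(a). $\square$

## 5. Proof of Theorem 3

Take $b=d=1$ and $m=n-1$. By (1),
$$\mathbb EV_J=\sum_kk\omega_k\ge\sigma_m^2+(\sigma_m^2-\omega_1).$$
The first-order component of $Z_m$ is $L=\sum_{i\le m}g(\xi_i)$, where $\mathbb Eg(\xi_i)=0$ and $\mathbb EL^2=\omega_1$.

Let $I_i$ indicate that $i$ is isolated in $G[m]$. Let $p_i=\mathbb P(I_i=1\mid\xi)$, which is at least $e^{-2\Lambda}$. Define
$$Q=\sum_{i\le m}g(\xi_i)I_i/p_i .$$
When $I_i=1$, $Z_m$ equals a fixed function of $G[[m]\setminus i]$. Given $\xi$, that graph is independent of $I_i$, and its law does not involve $\xi_i$. Since $g$ is centered, $\mathbb E[Q(Z_m-\mu_m)]=0$.

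Next, $\mathbb E[Q\mid\xi]=L$. Given $\xi$, each $I_i/p_i$ has variance at most $e^{2\Lambda}-1$. Distinct ones have covariance $W_{ij}/(1-W_{ij})\le2\Lambda/n$. So $\mathbb EQ^2\le B\omega_1$ with $B=e^{2\Lambda}+2\Lambda$. Consequently
$$\omega_1=\mathbb E[QL]=-\mathbb E[Q(Z_m-\mu_m-L)]\le\sqrt{B\omega_1(\sigma_m^2-\omega_1)} .$$
Hence $\sigma_m^2-\omega_1\ge\sigma_m^2/(1+B)$. $\square$

## 6. Proof of Theorem 4

Constants $c,C>0$ do not depend on $n$ or $m$. Put $\bar A_{ij}=A_{ij}-W_{ij}$. Let $\mathbb E_i$ now denote conditional expectation given the variables whose indices all lie in $[i]$.

If $X_i$ does not depend on any variable carrying the index $i$, then $(\mathbb E_i-\mathbb E_{i-1})X_i=0$. Orthogonality of martingale increments gives the following form of the Efron–Stein inequality, also stated in [1]:
$$\operatorname{Var}X\le\sum_i\mathbb E(X-X_i)^2. \tag{3}$$

We use three published results.

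- **(R1)** [24, Lemma 10.16 and §11.6]. The $N\times N$ matrix $(w(\xi_i,\xi_j))$ with zero diagonal is within cut distance $C/\sqrt{\log N}$ of $w$, except with probability $e^{-N/(2\log N)}$. For uniformly bounded kernels, the $k$th largest positive eigenvalue (zero if there is none) is continuous in cut distance.
- **(R2)** [25, Theorem 1.4]. Suppose nonnegative symmetric matrices $B_N$ converge in cut distance to an irreducible kernel of operator norm greater than $1$. Then, for large $N$, the graph with independent edges of probabilities $\min((B_N)_{ij}/N,1)$ has a component of size at least $cN$, except with probability $e^{-cN}$. The constant depends only on the kernel.
- **(R3)** [26, Theorem 1.1, with no reweighting]. Consider a graph on $N$ nodes with independent edges of probabilities $p_{ij}$. For $r\ge1$, with probability at least $1-N^{-r}$,
$$\|A-\mathbb EA\|\le Cr^{3/2}\Big(\sqrt{N\max p_{ij}}+\sqrt{\text{maximum degree}}\Big).$$

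### 6.1 Bounded degree

The graph $G$ is contained in a copy of $G(n,\Lambda/n)$. So for fixed $r$, every moment of the size of the ball $B_r(i)$ in $G$ is bounded.

**Condition (C).** For $i\le m$, we have $h(G,i)=h(G[m],i)$ unless $B_r(i)$ meets $[n]\setminus[m]$. That event has probability at most $C_r(1-m/n)$. Apply (3) to $Z_n-Z_m$, obtaining $X_i$ by deleting node $i$. For large $n$ this gives
$$\operatorname{Var}(Z_n-Z_m)\le C\varepsilon^2n+C_\varepsilon(n-m).$$
Since $\sigma_n^2\ge cn$, condition (C) follows. Inequality (3) also gives $\sigma_m^2\le Cn$. After increasing $t$, we thus have $\sigma_m^2\asymp n$ for $tn\le m\le n$.

**Condition (N).** Fix real numbers $\alpha_1,\dots,\alpha_4$, and set
$$X=\sum_l\alpha_lZ(S_l),\qquad H_i=\sum_{l:\,i\in S_l}\alpha_lh(G[S_l],i),\qquad N_i=(\mathbb E_i-\mathbb E_{i-1})H_i .$$
The $N_i$ are bounded martingale differences. As in (3), stabilization gives
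$$\mathbb E\Big(X-\mathbb EX-\sum_iN_i\Big)^2\le C\varepsilon^2n, \tag{4}$$
with $C$ independent of $\varepsilon$.

Define $N_i^{(k)}$ in the same way after removing $k$ from every $S_l$. It does not depend on the variables with index $k$, and
$$\big|N_i^2-(N_i^{(k)})^2\big|\le C_\varepsilon(\mathbb E_i+\mathbb E_{i-1})1\{i\in B_r(k)\}.$$
For bounded $Y_i\ge0$ and $R=\sum_i\mathbb E_iY_i$, we have
$$\mathbb ER^2\le2\sum_{i\le j}\mathbb E[(\mathbb E_iY_i)Y_j]\le2\|R\|_2\Big\|\sum_jY_j\Big\|_2 .$$
The same holds with $\mathbb E_{i-1}$ in place of $\mathbb E_i$. Since $|B_r(k)|$ is bounded in $L^2$, so is $\sum_i|N_i^2-(N_i^{(k)})^2|$. Then (3) gives $\operatorname{Var}\sum_iN_i^2\le C_\varepsilon n$.

Thus $n^{-1}\sum_iN_i^2$ concentrates at its mean. By the martingale central limit theorem [27, Theorem 3.2], $n^{-1/2}\sum_iN_i$ converges to the centered normal law with the limiting variance, along any subsequence where its variance converges. Let $\varepsilon\to0$ in (4) and apply the Cramér–Wold device. This proves (N).

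**Local sums.** Here $Z_m-Z_{m-1}$ is a function of the $2r$-ball of node $m$, bounded by a polynomial in the size of that ball. Truncating this function gives $h$.

**Components: a tail bound.** Choose $\gamma>0$ with $(1-3\gamma)\|\mathcal W\|>1$, and put $t=1-\gamma$. Let $tn-1\le m\le n$. Write $\mathcal C(u)$ for the component of $u$ in $G[m]$, and $\mathcal C_1$ for a largest component. Put $\chi(u)=|\mathcal C(u)|1\{u\notin\mathcal C_1\}$. We claim that, for some $\delta>0$,
$$\mathbb P(|\mathcal C_1|<\delta n)=O(n^{-10}),\qquad\mathbb P(\chi(u)\ge k)\le2e^{-ck}+O(n^{-10}). \tag{5}$$

Colour each node blue with probability $\gamma$ and red otherwise, independently of everything else. Except with exponentially small probability, there are at least $(1-3\gamma)n$ red nodes. Apply (R1) and (R2) to the first $\lfloor(1-3\gamma)n\rfloor$ of them. Since (R2) holds for every convergent sequence, it is uniform over the matrices allowed by (R1). So the largest component $\mathcal C_0$ of the red graph has at least $\delta n$ nodes, except with probability $O(n^{-10})$.

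Condition on the colours, on $\xi$, and on all edges other than those between $\mathcal C_0$ and blue nodes. If $\mathcal C(u)$ avoids $\mathcal C_0$, it equals the component of $u$ in $G[m]-\mathcal C_0$, which is now determined. If that component has at least $\gamma k/2$ blue nodes and $|\mathcal C_0|\ge\delta n$, it fails to attach to $\mathcal C_0$ with probability at most $\exp(-\delta\gamma k\inf w/2)$.

The colours are independent of $G$. So the unconditional probability that $|\mathcal C(u)|\ge k$ and $\mathcal C(u)$ has fewer than $\gamma k/2$ blue nodes is at most $e^{-\gamma k/8}$. Hence
$$\mathbb P\big(|\mathcal C_0|\ge\delta n,\ |\mathcal C(u)|\ge k,\ \mathcal C(u)\cap\mathcal C_0=\emptyset\big)\le2e^{-ck}.$$
Taking $k=\lceil\delta n\rceil$ and summing over $u$ shows that $\mathcal C_0\subset\mathcal C_1$ except with probability $O(n^{-10})$. This proves (5).

**Components: stabilization.** Add node $m$ to $G[m-1]$. Let $Y$ be the sum of $\chi(u)$, computed in $G[m-1]$, over the neighbours $u$ of $m$. These neighbours lie in the set $\{u:U_{um}\le\sup w/n\}$, which is independent of $G[m-1]$. Minkowski's inequality and (5) give $\mathbb EY^3\le C$.

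Fix $L$. Let $J$ indicate that $m$ is adjacent to a component of size greater than $L$. Let $y$ be the total size, and $z$ the number, of the adjacent components of size at most $L$. All three are functions of the $(L+1)$-ball of $m$.

By (5), outside an event of probability $Ce^{-cL}+o(1)$, the largest component size increases by $J(1+y)$ and the number of components changes by $1-J-z$. These expressions and the true increments are all bounded in absolute value by $1+Y+\deg(m)$, which is bounded in $L^3$. Hölder's inequality and truncation give stabilization.

**Components: variance.** Let $Q=\sum_{i<j}\bar A_{ij}$. Then $\mathbb EQ=0$, $\mathbb EQ^2\le Cn$, and
$$\mathbb E[Z_nQ]=\sum_{i<j}\mathbb E\big[W_{ij}(1-W_{ij})\big(f(G+ij)-f(G-ij)\big)\big].$$
For either statistic, all the differences have the same sign. A difference has absolute value $1$ when $i$ is isolated and $j$ lies in a largest component of $G-i$. By (5), the expected number of such pairs is at least $cn^2$. So $|\mathbb E[Z_nQ]|\ge cn$, and Cauchy–Schwarz gives $\sigma_n^2\ge cn$. $\square$

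### 6.2 Subgraph counts

Let $n/2\le m\le n$. Suppose $F$ has $v$ nodes and $e$ edges, and put $B=n^v\rho^e$. For a potential copy $\alpha$ of $F$, let $I_\alpha$ indicate its presence, and put $J_\alpha=I_\alpha-\mathbb E[I_\alpha\mid\xi]$.

The conditional mean $\mathbb E[Z(S)\mid\xi]$ is a multiple of a U-statistic with a bounded kernel. Its linear part is $\sum_{i\in S}\ell_i$, where $\ell_i=\rho^e\binom{m-1}{v-1}g(\xi_i)$ for a fixed bounded centered function $g$. Its remainder has variance $O(B^2/n^2)$. Set
$$Y(S)=\sum_{i\in S}\ell_i+\sum_{\alpha\subset S}J_\alpha .$$

**Variance.** The two sums are uncorrelated. Also $\mathbb EJ_\alpha J_\beta$ equals $(1+O(\rho))\mathbb EI_\alpha I_\beta$ if the copies share an edge, and is zero otherwise. Up to a factor $1+o(1)$, $\operatorname{Var}Y_m$ is therefore a fixed finite sum of monomials in $m$ and $\rho$ with nonnegative coefficients. So its square root satisfies (C).

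Glue two copies of $F$ along an induced subgraph that attains $\Phi$. The resulting graph has positive density in $w$, by Cauchy–Schwarz. Hence $\operatorname{Var}Y_m\ge cB^2/\Phi$. Unless $g=0$, we also have $\operatorname{Var}Y_m\ge cB^2/n$. Since $\Phi\le n^2\rho$, it follows that
$$\operatorname{Var}(Z_m-Y_m)=O(\rho)\operatorname{Var}Y_m .$$

**Cumulants.** Expand a joint cumulant of order $r\ge3$ of the variables $Y(S_l)$. Each term is a cumulant of $s$ variables $\ell_i$ and $r-s$ variables $J_\alpha$. If $g=0$, only $s=0$ occurs.

A term vanishes unless its node sets form a connected family. It also vanishes if some copy shares no edge with another copy in the list, because that $J_\alpha$ is then centered given all the other factors. Every remaining term is $O((B/n)^s\rho^{e'})$, where $e'$ is the number of edges in the union of the copies.

Group the copies into $q$ clusters connected through shared edges. Each cluster has at least two copies. Adding copies one at a time shows that the union of a cluster of $r'$ copies satisfies
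$$n^{\#\text{nodes}}\rho^{\#\text{edges}}\le B^{r'}\Phi^{1-r'}.$$
Connecting the $q$ clusters and the $s$ single nodes requires at least $q+s-1$ identifications of nodes. So each of the finitely many overlap patterns contributes
$$O\big(B^r\,\Phi^{-(r-s-q)}\,n^{-(q+s-1)}\big).$$

Dividing by $\sigma_m^r\ge cB^r\Phi^{-(r-s)/2}n^{-s/2}$ leaves
$$O\big(\Phi^{-((r-s)/2-q)}\,n^{-(q+s/2-1)}\big).$$
The numbers $(r-s)/2-q$ and $q+s/2-1$ are nonnegative and sum to $r/2-1$. The normalized cumulants are thus $O(\min(\Phi,n)^{1-r/2})$, which tends to zero. This proves (N). $\square$

The proof also shows that Theorem 2(iii) applies with $\varepsilon^2=C(\rho+1/\Phi+1/n)$. So any $d\to\infty$ with $6^d\varepsilon\to0$ gives consistency.

### 6.3 Eigenvalues

We combine (3) with eigenvector delocalization, an approach used for Erdős–Rényi graphs in [28]. Put $\nu=n\rho$ and $\varphi_i=\varphi(\xi_i)$. The function $\varphi=\mathcal W\varphi/\lambda$ is bounded.

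A given degree is at least $y$ with probability at most $(C\nu/y)^y$. Since $\nu^2\log\nu\gg\log n$, there is $\varepsilon_n\to0$, with $\varepsilon_n\ge\nu^{-1/2}$, such that all degrees are at most $\varepsilon_n^2\nu^2$ with probability $1-O(n^{-10})$. When $\nu\ge\log n$, take $\varepsilon_n=C\nu^{-1/2}$. Put $\tau=\varepsilon_n^2+n^{-1/2}$.

**Lemma 3.** Uniformly for $n/2\le m\le n$,
$$\Big\|Z_m-Z_{m-1}-\rho\lambda\varphi_m^2-\frac{2\varphi_m}{m-1}\sum_{j<m}\bar A_{mj}\varphi_j\Big\|_{L^2}\le C\rho\tau .$$

*Proof.* At first allow $n/4\le m\le n$, and put $N=m-1$. Write the adjacency matrix of $G[N]$ as $A'=N\rho(K+\Xi)$, where $K_{ij}=w(\xi_i,\xi_j)/N$ for $i\ne j$ and $K_{ii}=0$.

By (R1), (R3) applied conditionally on $\xi$, and Weyl's inequality, the following hold on an event $\mathcal G$ of probability $1-O(n^{-10})$:

- all degrees are at most $\varepsilon_n^2\nu^2$;
- $\|\Xi\|\le C\varepsilon_n$;
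- the $k$th eigenvalues of $K$ and $K+\Xi$ are $\lambda+o(1)$, and each is separated from the rest of its spectrum by a constant.

Let $\theta=Z_{m-1}$. Let $v$ be a corresponding unit eigenvector of $A'$, taken to be $0$ if $\theta$ is not simple. Let $a=(A_{mj})_{j\le N}$ and $\Delta=Z_m-\theta$.

*Step 1: adding one node.* On $\mathcal G$, Weyl's inequality gives $|\Delta|\le\|a\|=o(\nu)$. Write a unit eigenvector for $Z_m$ as $(\gamma v+y,\ z)$ with $y\perp v$. Let $a_\perp$ be the part of $a$ orthogonal to $v$. The eigenvalue equations give
$$y=z(Z_m-A')^{-1}a_\perp,\qquad\gamma\Delta=z\,a\cdot v,\qquad zQ=\gamma\,a\cdot v,$$
where the inverse is taken on $v^\perp$ and
$$Q=Z_m-a_\perp^{\mathsf T}(Z_m-A')^{-1}a_\perp=Z_m+O(\|a\|^2/\nu)\asymp\nu .$$
We have $\gamma\ne0$, since otherwise $z=0$ and $y=0$. Therefore, on $\mathcal G$,
$$\Delta=(a\cdot v)^2/Q,\qquad|z|\le C|a\cdot v|/\nu,\qquad Q=\theta+O(\|a\|^2/\nu). \tag{6}$$

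*Step 2: delocalization.* Write $a=\rho\sqrt N\,x+e$, where $x_j=w(\xi_m,\xi_j)/\sqrt N$ and $e_j=\bar A_{mj}$. Given $\xi$ and $A'$, the $e_j$ are independent and centered, with second and fourth moments $O(\rho)$. With $q_{m-1}=\mathbb E\sum_jv_j^4$, this gives
$$\mathbb E(e\cdot v)^4\le C(\rho^2+\rho q_{m-1}).$$
By exchangeability and the bound on $z$ in (6),
$$q_m\le Cn\nu^{-4}(\rho^4n^2+\rho^2+\rho q_{m-1})+O(n^{-9})\le C/n+C\nu^{-3}q_{m-1}.$$
Iterate from $m=\lceil n/4\rceil$, where $q_m\le1$. For $m\ge n/2$ we obtain $q_{m-1}\le C/n$, and hence
$$\|e\cdot v\|_{L^4}\le C\sqrt\rho. \tag{7}$$

*Step 3: perturbation.* Write $X=O_4(r)$ if $\|X1_{\mathcal G}\|_{L^4}\le Cr$. Let $u_j=\varphi_j/\sqrt N$. Moment bounds for averages of bounded independent variables show that $\|Ku-\lambda u\|$, $\|u\|-1$ and $x\cdot u-\lambda\varphi_m$ are all $O_4(n^{-1/2})$.

By the spectral gap, the $k$th eigenpair $(\lambda_0,u_0)$ of $K$, signed so that $u_0\cdot u\ge0$, satisfies
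$$|\lambda_0-\lambda|+\|u_0-u\|=O_4(n^{-1/2}).$$
Let $R$ equal $(\lambda_0-K)^{-1}$ on $u_0^\perp$ and zero on $u_0$. Set $R=0$ if $K$ lacks the gap, so that $R$ is bounded and $\xi$-measurable. Sign $v$ so that $v\cdot u_0\ge0$. First-order perturbation of a simple eigenvalue gives, on $\mathcal G$,
$$\frac\theta{N\rho}=\lambda_0+u_0^{\mathsf T}\Xi u_0+O(\varepsilon_n^2),\qquad v=u_0+R\,\Xi u_0+O(\varepsilon_n^2).$$

For any $\xi$-measurable vector $y$ of bounded norm, conditional independence of the edges and $\|u\|_\infty\le Cn^{-1/2}$ give
$$\mathbb E(y^{\mathsf T}\Xi u)^4\le C\nu^{-4}(\rho^2+\rho/n)\le Cn^{-2}.$$
Apply this with $y=u$ and with $y=Rx$. Also $\|a\|^2/\nu^2=O_4(1/\nu)$. Together with (6), these bounds yield
$$x\cdot v=\lambda\varphi_m+O_4(\tau),\qquad\frac Q{N\rho}=\lambda+O_4(\tau),\qquad\|v-u\|=O_4(\varepsilon_n). \tag{8}$$

*Step 4: the expansion.* Put $\beta=e\cdot v/(\rho\sqrt N)$. By (7), $\|\beta\|_{L^4}\le C\nu^{-1/2}$. Both $x\cdot v$ and $N\rho/Q$ are bounded on $\mathcal G$. So (6) and (8) give
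$$\frac\Delta\rho=(x\cdot v+\beta)^2\,\frac{N\rho}Q=\lambda\varphi_m^2+2\varphi_m\beta+\text{error},$$
where the error has $L^2$ norm $O(\tau)$ on $\mathcal G$.

Conditioning on $\xi$ and $A'$ shows that replacing $v$ by $u$ in $\beta$ costs $O(\nu^{-1/2}\varepsilon_n)=O(\tau)$ in $L^2$. Off $\mathcal G$, every term in the statement of the lemma is $O(n)$. This contributes $O(n^{-4})=o(\rho\tau)$ to the norm. $\square$

**Conditions (N) and (C).** For $|S|=m$, define
$$Y(S)=\rho\lambda\sum_{i\in S}(\varphi_i^2-1)+\frac2{m-1}\sum_{\substack{i<j\\ i,j\in S}}\bar A_{ij}\varphi_i\varphi_j .$$
Lemma 3 and (3) give $\operatorname{Var}(Z_m-Y_m)\le Cn\rho^2\tau^2$. Directly,
$$\operatorname{Var}Y_m=m\rho^2\lambda^2\operatorname{Var}(\varphi_1^2)+\frac{2m}{m-1}\,\mathbb E\big[W_{12}(1-W_{12})\varphi_1^2\varphi_2^2\big].$$

In case 1, the first sum in $Y$ dominates, and $\tau\to0$. Lindeberg's theorem gives (N), and the variance formula gives (C).

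In case 2, the first sum vanishes and $\operatorname{Var}Y_m\sim2\rho\iint w$. The remainder is negligible because $\nu\tau^2=O(1/\nu+\rho)\to0$. This gives (C). Given $\xi$, the summands of $Y$ are independent and of size $O(1/n)=o(\sqrt\rho)$. The conditional covariance of $Y(S)$ and $Y(S')$ is
$$\frac4{(m-1)^2}\sum_{\substack{i<j\\ i,j\in S\cap S'}}W_{ij}(1-W_{ij}),$$
which is within $o_P(\rho)$ of its mean. The conditional Lindeberg theorem gives (N).

**The ordinary jackknife.** Put $\Delta_i=Z_n-Z([n]\setminus i)$. Then $\sqrt{V_J}$ is the Euclidean norm of the centered vector $(\Delta_i-\bar\Delta)_i$. By Lemma 3, replacing $\Delta_i$ by
$$\rho\lambda\varphi_i^2+\delta_i,\qquad\delta_i=\frac{2\varphi_i}{n-1}\sum_{j\ne i}\bar A_{ij}\varphi_j,$$
changes $\sqrt{V_J}$ by $O(\sqrt n\,\rho\tau)=o(\sigma_n)$ in $L^2$.

In case 1, $\mathbb E\sum_i\delta_i^2=O(\rho)=o(\sigma_n^2)$. The law of large numbers for the bounded variables $\varphi_i^2$ and $\varphi_i^4$ then gives $V_J/\sigma_n^2\to1$ in $L^1$.

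In case 2, $\mathbb E\sum_i\delta_i^2\sim4\rho\iint w$ and $n\,\mathbb E\bar\delta^2=O(\rho/n)$. Hence $\mathbb EV_J/\sigma_n^2\to2$. $\square$
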